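\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\def\phi{\varphi}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

\title[Full irreducibility in polynomial time]{Full irreducibility in polynomial time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovich, in a paper with an appendix by Bell, proved that for fixed $N$ full irreducibility of an element of $\Out(F_N)$ is decidable in time polynomial in the size of a topological representative. We give a short proof of this theorem.

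The periodic Nielsen paths of a train track map are read off from the cycles of a directed graph of polynomial size, so no prior bound on their periods is needed. The criterion for full irreducibility comes from unique path lifting, and a train track map is found by alternating two explicit moves. The proof uses neither laminations nor the Feighn--Handel theory of rotationless powers and CTs.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$. An element $\phi\in\Out(F_N)$ is \emph{fully irreducible} if the conjugacy class of every free factor $1\ne B\ne F_N$ has infinite $\phi$-orbit. These elements are to $\Out(F_N)$ what pseudo-Anosov classes are to a mapping class group. For example, they have north-south dynamics on compactified Outer space \cite{LL}, and they are exactly the elements that are loxodromic on the free factor complex \cite{BF}.

Kapovich \cite{Ka14} showed that full irreducibility is decidable. Other algorithms were found by Clay, Mangahas and Pettet \cite{CMP} and by Feighn and Handel \cite{FH}. The first polynomial bound is the main theorem of \cite{Ka19}, which we reprove here. For a graph map $f$, let $\|f\|$ be the length of the longest image of an edge.

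\begin{thm}[Kapovich, with an appendix by Bell]\label{thm:main}
Fix $N\ge2$, a free basis $A$ of $F_N$ and a finite generating set $X$ of $\Out(F_N)$. Full irreducibility of $\phi\in\Out(F_N)$ can be decided
\begin{enumerate}
\item in time polynomial in $\|f'\|$, if $\phi$ is given by a standard topological representative $f'$ on a graph whose vertices all have degree at least $3$;
\item in time polynomial in $|\Phi|_A=\max_{a\in A}|\Phi(a)|_A$, if $\phi$ is the class of $\Phi\in\Aut(F_N)$ and the reduced words $\Phi(a)$ are given;
\item in time at most exponential in $|w|$, if $\phi$ is given by a word $w$ over $X^{\pm1}$.
\end{enumerate}
\end{thm}

We keep the plan of \cite{Ka19}: find a train track map, inspect its Whitehead graphs, and inspect its periodic conjugacy classes. Each step gets a direct proof. The plan rests on the following criterion, whose terms are defined in Sections~\ref{sec:bg} and~\ref{sec:crit}.

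\begin{thm}\label{thm:crit}
Let $f$ be an expanding train track representative of $\phi$ on a reduced graph. The following are equivalent.
\begin{enumerate}
\item $\phi$ is fully irreducible.
\item The Whitehead graphs of $f$ are connected, and every $\phi$-periodic conjugacy class is zero in $H_1(F_N;\Z/2)$.
\item The Whitehead graphs of $f$ are connected, and no primitive element has a $\phi$-periodic conjugacy class.
\end{enumerate}
\end{thm}

The statement is known. The equivalence of (1) and (3) is proved in \cite{Ka19}, extending criteria in \cite{Pf,Ka14}, by means of the theorem of \cite{BFH} on subgroups that carry a leaf of the stable lamination. The passage to homology is taken there from \cite{FH}. We replace the lamination theorem by the observation that a long tight path has at most one lift to the core graph of a free factor. Proving the implications in a cycle then makes the appeal to \cite{FH} unnecessary, since (1)$\Rightarrow$(2) needs only results of Bestvina and Handel \cite{BH}.

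The longest part of \cite{Ka19} is the computation of periodic Nielsen paths. It uses a second theorem of \cite{FH} to make all periods equal to one, by raising $f$ to the power $3^{N^2-1}(g(15N-15))!$, where $g$ is Landau's function. It then conjugates this power to a standard map, subdivides at the fixed points and compares eigenrays. We instead form one directed graph of polynomial size, in which Nielsen paths of all periods appear as closed walks. Finite searches for Nielsen paths are well known \cite{BH,Tu,Br,FH}, and following a pair of paths under iteration is the idea behind the long turns of Coulbois and Lustig \cite{CL}. The point here is that polynomially many pairs suffice, and that a closed walk gives the endpoints of a Nielsen path without our writing down the iterate that fixes it.

Bell's appendix to \cite{Ka19} bounds the running time of the train track algorithm of \cite{BH}, taking that algorithm as given. In Appendix~\ref{app} we condense the algorithm into two moves, prove that they work, and finish with Bell's counting argument.

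Apart from elementary facts about free groups and graphs \cite{St}, we quote only the three classical results stated at the end of Section~\ref{sec:bg}. None of them concerns algorithms.

\section{Background}\label{sec:bg}

The rank $N$ is fixed throughout, and all polynomial bounds may depend on it. Graphs are finite and edges have length one. Edges are oriented, except when we count them, and a bar denotes reversal. A path may begin or end inside an edge, while an \emph{edge path} is a concatenation of whole edges. The length of a path $\alpha$ is $|\alpha|$. A path is \emph{tight} if it does not backtrack, and a \emph{circuit} is a nontrivial cyclically tight loop. A connected graph of rank $N$ is \emph{reduced} if all its vertices have degree at least $3$. It then has at least $2$ and at most $3N-3$ edges.

\begin{defn}
A \emph{representative} of $\phi$ is a homotopy equivalence $f:\Gamma\to\Gamma$ of a connected graph that sends vertices to vertices and edges to edge paths, and induces $\phi$ under some identification $\pi_1\Gamma\cong F_N$. The paths $f(e)$ may be trivial and need not be tight. We write $m$ for the number of edges of $\Gamma$.
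\end{defn}

Full irreducibility is invariant under conjugation, so the identification need not be recorded. An algorithm stores only the images of vertices and the words $f(e)$. The map defined by these data is taken to be \emph{standard}, meaning that it has constant speed on each edge. The path $f^n(\alpha)$ is not tightened. Its tightening, cyclic in the case of a circuit, is denoted $f^n_\#(\alpha)$.

The entry $M(f)_{ab}$ of the \emph{transition matrix} counts the crossings of the edge $a$ by $f(b)$, in either direction. The largest column sum of $M(f)^n$ is $\|f^n\|$, so the spectral radius of $M(f)$ is
\[
\lambda(f)=\lim_{n\to\infty}\|f^n\|^{1/n}\le\|f\|.
\]
A set of edges is \emph{invariant} if the images of its members cross only its members. We call $f$ \emph{irreducible} if $M(f)$ is, that is, if no nonempty proper set of edges is invariant. In that case no $f(e)$ is trivial. If $M(f)$ is a permutation matrix, then $\phi$ has finite order and is not fully irreducible. We call $f$ \emph{expanding} if it is irreducible and $M(f)$ is not a permutation matrix. Then
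\begin{equation}\label{eq:exp}
|f^m(e)|\ge2\quad\text{for every edge }e.
\end{equation}
Indeed, otherwise $e,f(e),\dots,f^m(e)$ are single edges, and two of them agree up to orientation. So $f$ permutes a nonempty set of edges, which by irreducibility contains every edge.

Suppose that no $f(e)$ is trivial, and let $Df(e)$ be the first edge of $f(e)$. A \emph{turn} is a pair $\{c,d\}$ of edges with the same origin, possibly equal. It is \emph{crossed} by a path that arrives along $\bar c$ and leaves along $d$, or vice versa. The turn is \emph{illegal} if $Df^n(c)=Df^n(d)$ for some $n\ge0$. A path crossing no illegal turn is \emph{legal}, and in particular tight. We call $f$ a \emph{train track map} if every $f(e)$ is legal. It then sends legal paths to legal paths.

\begin{prop}[Perron--Frobenius, Wielandt {\cite[Chapter 8]{HJ}, \cite[Chapter 1]{Se}}]\label{prop:PF}
Let $M$ be a nonnegative $m\times m$ matrix with spectral radius $\lambda$.
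\begin{enumerate}
\item If $Mw\le\mu w$ for some positive vector $w$, then $\lambda\le\mu$.
\item If $M$ is irreducible, $0\le M'\le M$ and $M'\ne M$, then $M'$ has spectral radius less than $\lambda$.
\item If $M$ is irreducible, then either all entries of $M^{m^2}$ are positive, or the indices split into two or more nonempty classes so that each column of each power of $M$ is supported in one class.
\end{enumerate}
\end{prop}

\begin{prop}[Bounded cancellation {\cite{Co}, \cite[Lemma 3.1]{BFH}}]\label{prop:BCC}
Let $f$ be a train track representative, and let $\alpha,\beta$ be legal paths such that $\bar\alpha\beta$ is a tight path. Then a common initial segment of $f(\alpha)$ and $f(\beta)$ has length at most $m\|f\|$.
\end{prop}

\begin{prop}[{\cite[Theorem 4.1]{BH}}]\label{prop:geom}
A fully irreducible outer automorphism that fixes a nontrivial conjugacy class is induced by a pseudo-Anosov homeomorphism of a compact, possibly nonorientable, surface with exactly one boundary component. The fixed class is therefore a power of the boundary class.
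\end{prop}

\section{Periodic circuits and Nielsen paths}\label{sec:per}

\begin{conv}\label{conv}
In this section and in Section~\ref{sec:find}, $f:\Gamma\to\Gamma$ is a standard train track representative on a reduced graph, and all entries of $M(f)$ are positive. Thus $|f(e)|\ge m\ge2$ for every edge $e$, and $|f(\alpha)|\ge2|\alpha|$ for every path $\alpha$.
\end{conv}

A path $\eta$ is \emph{periodic} if $f^p(\eta)$ is homotopic to $\eta$ relative to its endpoints for some $p\ge1$. By a \emph{pINP} (periodic indivisible Nielsen path) we mean a tight periodic path that crosses exactly one illegal turn, counted with multiplicity. It has the form $\bar\alpha\beta$, where the \emph{legs} $\alpha,\beta$ are nontrivial legal paths starting at that turn. The following fact goes back to \cite{BH}.

\begin{lem}\label{lem:split}
A circuit $\gamma$ with $f^p_\#(\gamma)=\gamma$ for some $p\ge1$ is a concatenation of pINPs.
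\end{lem}

\begin{proof}
Legal circuits grow under $f$, so $\gamma$ is not legal. Cut it at its illegal turns into legal edge paths $s_i$, $i\in\Z/n$. Tightening $f^p(\gamma)$ leaves a subpath of each $f^p(s_i)$. The result again has $n$ illegal turns, so these subpaths are all nontrivial, and they are the paths $s_i$ up to a cyclic shift. Replacing $p$ by $np$ removes the shift, and then
\[
f^p(s_i)=\bar u_{i-1}\,s_i\,u_i
\]
for some edge paths $u_i$. Each $u_i$ is nontrivial, since otherwise $Df^p$ would fix two distinct edges forming an illegal turn. By the intermediate value theorem we can write $s_i=s_i's_i''$, with both parts nontrivial, so that $f^p(s_i')=\bar u_{i-1}s_i'$ and $f^p(s_i'')=s_i''u_i$. The paths $s_i''s_{i+1}'$ are the required pINPs.
\end{proof}

Let $\cN$ be a finite set of periodic paths. As in \cite{FH,Ka19}, form a graph $S(\cN)$ whose vertices are the points of $\Gamma$ at which these paths begin or end, with one edge for each path. There is a tautological map $S(\cN)\to\Gamma$.

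\begin{cor}\label{cor:S}
Suppose that $\cN$ contains all pINPs. Then every periodic conjugacy class is zero in $H_1(\Gamma;\Z/2)$ if and only if the map $H_1(S(\cN);\Z/2)\to H_1(\Gamma;\Z/2)$ is zero.
\end{cor}

\begin{proof}
Each loop in $S(\cN)$ maps to a periodic class, as one sees by taking a common multiple of the periods. Every nontrivial periodic class arises in this way, by Lemma~\ref{lem:split}.
\end{proof}

\section{Whitehead graphs and full irreducibility}\label{sec:crit}

\begin{defn}
Let $f:\Gamma\to\Gamma$ be an expanding train track map. A turn is \emph{taken} if some $f^n(e)$ crosses it. The \emph{Whitehead graph} at a vertex $v$ has a vertex for each edge leaving $v$ and an edge for each taken turn at $v$.
\end{defn}

The taken turns form the smallest $Df$-invariant set that contains the turns crossed by the paths $f(e)$. There are at most $4m^2$ turns, so the Whitehead graphs can be computed in polynomial time. The next observation is from \cite{DKL}.

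\begin{lem}\label{lem:pos}
If the Whitehead graphs are connected, then all entries of $M(f)^{m^2}$ are positive.
\end{lem}

\begin{proof}
Otherwise split the edges into classes as in Proposition~\ref{prop:PF}(3). The two edges of a taken turn lie in the same class. Hence so do all edges at any one vertex, and hence all edges of $\Gamma$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:red}
Let $f$ be any representative of $\phi$ on a reduced graph $\Gamma$. Let $\pi:\Gamma'\to\Gamma$ send edges injectively to edges, and map no component of $\Gamma'$ isomorphically onto $\Gamma$. If $\Gamma'$ is not a forest and some map $g:\Gamma'\to\Gamma'$ satisfies $\pi g=f\pi$, then $\phi$ is not fully irreducible.
\end{lem}

\begin{proof}
For each component $K$ of $\Gamma'$, the subgraph $\pi(K)$ is obtained from $K$ by identifying vertices. So $\pi$ embeds $\pi_1K$ as a free factor. Its rank is less than $N$, because each identification raises the rank and each proper connected subgraph of $\Gamma$ has rank less than $N$.

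Since $f\pi$ is $\pi_1$-injective, $g$ sends noncontractible components into noncontractible components. Some $g^p$ therefore sends one of them into itself. If $B$ is the corresponding free factor, then $\Phi(B)\le B$ for some $\Phi$ in the class $\phi^p$. Now $\Phi(B)$ is a free factor of $F_N$, hence of $B$, and it has the same rank as $B$. Thus $\Phi(B)=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
(1)$\Rightarrow$(2). As in \cite[proof of Proposition 4.5]{BH}, split each vertex of $\Gamma$ into one vertex for each component of its Whitehead graph, and call the result $\Gamma'$. Every $f^n(e)$ lifts to $\Gamma'$. These tight paths become arbitrarily long, so $\Gamma'$ is not a forest. Since $Df$ preserves taken turns, the lifts of the paths $f(e)$ fit together to a map $\Gamma'\to\Gamma'$ over $f$. By Lemma~\ref{lem:red} no vertex was split, so the Whitehead graphs are connected.

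By Proposition~\ref{prop:geom}, applied to a power of $\phi$, a nontrivial periodic class is a power of the whole boundary of a surface. It is therefore zero modulo $2$.

(2)$\Rightarrow$(3). A primitive element is nonzero in $H_1(F_N;\Z/2)$.

(3)$\Rightarrow$(1). Suppose that $\phi^p$, $p\ge1$, fixes the conjugacy class of a free factor $B\ne1$. Let $\Delta\to\Gamma$ be the core of the covering corresponding to $B$. We will lift an iterate of $f$ to $\Delta$.

\emph{Every path $f^i(e)$ lifts to $\Delta$.} Let $\gamma$ be the circuit of a basis element of $B$. The circuits $\gamma_n=f_\#^{pn}(\gamma)$ lift to $\Delta$. They are distinct by (3), so their lengths tend to infinity. Each $\gamma_n$ consists of at most $|\gamma|$ subpaths of $f^{pn}$-images of edges. For large $n$ those images are concatenations of blocks $f^{i+m^2}(e')$, whose lengths are bounded independently of $n$. So some $\gamma_n$ contains a whole block. By Lemma~\ref{lem:pos}, this block contains $f^i(e)$ or its reverse.

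\emph{A sufficiently long tight edge path has at most one lift.} As $\Delta\to\Gamma$ is an immersion, two distinct lifts are at distinct vertices at every step. Along a long path this ordered pair of vertices repeats. So a nontrivial tight closed path lifts to loops at two distinct vertices of $\Delta$. This gives $B\cap hBh^{-1}\ne1$ for some $h\notin B$, whereas free factors are malnormal.

We can thus choose $j$ so that $f^j(e)$ has exactly one lift for every edge $e$. If $\{c,d\}$ is a taken turn, then $f^j(\bar c)f^j(d)$ is a subpath of some $f^i(e)$, so it lifts. By uniqueness, the lifts of $f^j(c)$ and $f^j(d)$ start at the same vertex. As the Whitehead graphs are connected, this holds for any two edges $c,d$ with the same origin. Hence the lifts fit together to a lift $\Gamma\to\Delta$ of $f^j$. But $f^j$ is surjective on $\pi_1$, so $B=F_N$.
\end{proof}

\section{Finding periodic Nielsen paths}\label{sec:find}

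\begin{thm}\label{thm:find}
For $f$ as in Convention~\ref{conv}, one can compute in time polynomial in $\|f\|$ a finite set $\cN$ of periodic paths that contains all pINPs. The endpoints of these paths are given by exact rational coordinates on edges.
\end{thm}

Put $L=\|f\|$. Call a nontrivial edge path \emph{short} if it is a subpath of $f^4(\sigma)$ for some edge path $\sigma$ of length two. There are $O(L^8)$ short paths. For a nontrivial path $\alpha$ starting at a vertex, let $\hat\alpha$ be the edge path obtained by completing its last edge.

\begin{lem}\label{lem:short}
If $\alpha$ is a leg of a pINP, then $\hat\alpha$ is short.
\end{lem}

\begin{proof}
Let $\eta$ be a pINP. The paths $\eta_j=f^j_\#(\eta)$ form a periodic sequence, and each has at most one illegal turn. If one were legal, all later ones would be legal too, including $\eta$. So each $\eta_j$ is a pINP $\bar\alpha_j\beta_j$, and
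\begin{equation}\label{eq:legs}
f(\alpha_j)=u_j\alpha_{j+1},\qquad f(\beta_j)=u_j\beta_{j+1}
\end{equation}
for edge paths $u_j$. Proposition~\ref{prop:BCC} gives $|u_j|\le mL\le L^2$. If $j$ maximizes $|\alpha_j|$, then $|\alpha_j|\ge|\alpha_{j+1}|\ge2|\alpha_j|-L^2$. Hence $|\alpha_j|\le L^2$ for all $j$.

Every $f(e)$ crosses an edge whose image has length $L$. Therefore $|f^2(e)|\ge L$ and $|f^4(e)|\ge L^2$ for all $e$. By \eqref{eq:legs} and periodicity, $\alpha_0$ is a subpath of $f^4(\hat\alpha_j)$ for some $j$. Having length at most $L^2$, it lies in the image of one edge or of two consecutive edges. So $\hat\alpha_0$ is short, and likewise $\hat\beta_0$.
\end{proof}

\begin{defn}
The directed graph $\cD$ has as vertices the pairs $(\alpha,\beta)$ of short paths with the same origin and different first edges. Given such a pair, let $u$ be the longest common initial segment of $f(\alpha)$ and $f(\beta)$. There is an arrow $(\alpha,\beta)\to(\alpha',\beta')$ if $u\alpha'$ is an initial segment of $f(\alpha)$ whose last edge lies in the image of the last edge of $\alpha$, and the same holds with $\beta,\beta'$ in place of $\alpha,\alpha'$.
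\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:find}]
The graph $\cD$ can be built in polynomial time. For a short path $\alpha$ and $x\in[0,1]$, let $\alpha[x]$ be the initial segment of $\alpha$ of length $|\alpha|-1+x$.

Consider an arrow as above, and let $e$ be the last edge of $\alpha$. Suppose that $f(e)$ has $\ell$ edges and that $u\alpha'$ ends with the $(r+1)$st of them. Since $f$ has constant speed on $e$,
\[
f\bigl(\alpha[(r+x)/\ell]\bigr)=u\,\alpha'[x]\qquad(0\le x\le1).
\]
Here $0\le r<\ell$ and $2\le\ell\le L$. Compose these identities, and those for $\beta$, around a closed walk of length $p\ge1$ based at $(\alpha,\beta)$. We obtain affine contractions $h,h'$ of $[0,1]$ and one edge path $U$ such that
\begin{equation}\label{eq:walk}
f^p\bigl(\alpha[h(x)]\bigr)=U\alpha[x],\qquad f^p\bigl(\beta[h'(y)]\bigr)=U\beta[y]\qquad(0\le x,y\le1).
\end{equation}
If $x$ and $y$ are the fixed points of $h$ and $h'$, the path $\overline{\alpha[x]}\,\beta[y]$ is therefore periodic.

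This path depends only on the vertex $(\alpha,\beta)$, and not on the walk. To see this, take two closed walks at that vertex. Repeating a walk does not change its fixed points, so we may assume that both have length $p$. Setting $x=y=1$ in \eqref{eq:walk} shows that, for either walk, $U$ is the longest common initial segment of $f^p(\alpha)$ and $f^p(\beta)$. Given $U$, the equations \eqref{eq:walk} determine $h$ and $h'$, since $|f^p(\alpha[t])|$ and $|f^p(\beta[t])|$ increase strictly with $t$.

Let $\cN$ consist of these periodic paths, one for each vertex of $\cD$ that lies on a closed walk. If $\eta$ is a pINP, then Lemma~\ref{lem:short} and \eqref{eq:legs} show that the pairs $(\hat\alpha_j,\hat\beta_j)$ form a closed walk in $\cD$, and that its fixed points mark the ends of $\alpha_0$ and $\beta_0$. Thus $\eta\in\cN$.

To compute $\cN$, find a shortest closed walk at each vertex that has one. Its length $p$ is at most the number of vertices of $\cD$. Composing $p$ affine maps gives $h(x)=(R+x)/Q$ with integers $0\le R<Q\le L^p$. These have polynomially many digits, and the fixed point is $R/(Q-1)$. The same applies to $h'$. Neither $f^p$ nor $U$ is ever written down.
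\end{proof}

\section{Testing full irreducibility}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The algorithm has three steps.

\emph{Step 1.} Apply Theorem~\ref{thm:tt} to $f'$. Either we learn that $\phi$ is not fully irreducible, or we obtain an expanding train track representative $f$ on a reduced graph $\Gamma$, with $\|f\|$ polynomial in $\|f'\|$.

\emph{Step 2.} Compute the Whitehead graphs of $f$. If one is disconnected, answer no.

\emph{Step 3.} Let $g$ be the standard map with edge words $f^{m^2}(e)$. It represents $\phi^{m^2}$, which has the same periodic classes as $\phi$. It satisfies Convention~\ref{conv} by Lemma~\ref{lem:pos}, and $\|g\|\le\|f\|^{m^2}$. Compute $\cN$ for $g$ by Theorem~\ref{thm:find}, build $S(\cN)$, and choose a spanning forest. Each remaining edge determines a loop. Answer yes if all these loops map to zero in $H_1(\Gamma;\Z/2)$, and no otherwise.

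Since $m\le3N-3$, each step takes polynomial time. The answer is correct by Corollary~\ref{cor:S} and Theorem~\ref{thm:crit}.

(2) Apply (1) to the map of the $N$-petal rose given by the words $\Phi(a)$.

(3) Fix an automorphism in each class of $X^{\pm1}$, and let $C$ bound their norms $|\cdot|_A$. Substituting along $w$ gives, in at most exponential time, an automorphism $\Phi$ in the class $\phi$ with $|\Phi|_A\le C^{|w|}$. Now apply (2).
\end{proof}

\appendix

\section{Finding a train track map in polynomial time}\label{app}

\begin{thm}[Bestvina--Handel, with Bell's time bound]\label{thm:tt}
Given a representative $f'$ of $\phi$ on a reduced graph, one can, in time polynomial in $\|f'\|$, either conclude that $\phi$ is not fully irreducible or write down an expanding train track representative of $\phi$ on a reduced graph.
\end{thm}

We use two moves. The first performs all the valence-one and valence-two homotopies of \cite{BH} at once, and then collapses invariant forests. The second performs a whole round of folds at once.

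\begin{lem}[Collapsing]\label{lem:collapse}
Given any representative $f:\Gamma\to\Gamma$ of $\phi$, one can, in time polynomial in $m$ and $\|f\|$, either conclude that $\phi$ is not fully irreducible or find an irreducible representative $g$ on a reduced graph with $\lambda(g)\le\lambda(f)$.
\end{lem}

\begin{proof}
Remove the hanging trees of $\Gamma$ to obtain its core. The vertices of degree at least $3$ in the core cut it into edge paths $E_1,\dots,E_s$, with $s\le3N-3$. Choose an edge $e_i$ in each $E_i$. The unchosen edges of $\Gamma$ form a forest, and collapsing its components gives a reduced graph. A homotopy inverse of the collapse sends $e_i$ to $E_i$. So we get a representative $g$ on the reduced graph, where $g(e_j)$ is the word $f(E_j)$ with all unchosen edges erased.

Some choice gives $\lambda(g)\le\lambda(f)$. Indeed, put $M=M(f)$ and let $\mu>\lambda(f)$. The positive vector $w=\sum_{n\ge0}\mu^{-n}M^n(1,\dots,1)^T$ satisfies $Mw\le\mu w$. If each $e_j$ minimizes $w$ among the edges of $E_j$, then
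\[
\sum_jM(g)_{e_ie_j}\,w_{e_j}=\sum_j\sum_{b\in E_j}M_{e_ib}\,w_{e_j}\le\sum_bM_{e_ib}\,w_b\le\mu\,w_{e_i}.
\]
So $\lambda(g)\le\mu$ by Proposition~\ref{prop:PF}(1). There are at most $m^{3N-3}$ choices, so one of them works for all $\mu>\lambda(f)$. Try them all and keep one with least $\lambda(g)$. This only requires comparing roots of integer polynomials of bounded degree, which Sturm sequences do in polynomial time.

If $g$ is not irreducible, take a nonempty proper invariant set of edges. Together with all the vertices, it forms an invariant subgraph. If this is not a forest, then $\phi$ is not fully irreducible by Lemma~\ref{lem:red}. If it is a forest, collapse its components. The graph stays reduced, and $M(g)$ is replaced by a principal submatrix, so $\lambda(g)$ does not increase. This can happen at most $3N-3$ times.
\end{proof}

\begin{lem}[Folding]\label{lem:fold}
Let $f$ be an expanding representative on a reduced graph $\Gamma$. If $f$ is not a train track map, then a representative $g$ with $\lambda(g)<\lambda(f)$ can be found in time polynomial in $\|f\|$.
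\end{lem}

\begin{proof}
Some $f(e)$ crosses an illegal turn $\{c_1,d_1\}$, say at the image of the interior point $P$ of $e$. Put $c_{i+1}=Df(c_i)$ and $d_{i+1}=Df(d_i)$, and let $k$ be least with $c_k=d_k$. The first $k$ of these turns are distinct, so $k\le4m^2$. Put $n=m+k$.

Let $\Gamma_j$ be $\Gamma$ subdivided at the $f^j$-preimages of its vertices, so that $f^j$ sends edges of $\Gamma_j$ to edges of $\Gamma$. For an edge $d$ of $\Gamma$, let $d^{(j)}$ be its first edge in $\Gamma_j$. Then $f$ maps $d^{(j+1)}$ onto $Df(d)^{(j)}$. By \eqref{eq:exp}, $d^{(m)}$ is a proper initial segment of $d$, for every $d$. Hence for $j>m$ the closed arc $d^{(j)}$ is a proper initial segment of $d^{(1)}$. It therefore misses $P$, which is a vertex of $\Gamma_1$ but not of $\Gamma$.

For $1\le i<k$, the map $f^{k-i}$ sends both $c_i^{(n-i)}$ and $d_i^{(n-i)}$ homeomorphically onto $d_k^{(m)}$. Glue these two arcs by matching points with the same image. Let $q:\Gamma_n\to\Gamma^*$ be the quotient by all these gluings. The homotopy equivalence $f^n:\Gamma_n\to\Gamma$ factors through $q$, so $q$ is injective on $\pi_1$. Each gluing matches, edge by edge, two edge paths of $\Gamma_n$ with a common origin. So $q$ is a composition of folds and is also surjective on $\pi_1$.

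The map $f$ sends points matched by the $i$th gluing to points matched by the next one, or to equal points if $i=k-1$. It thus descends to a representative $f_*:\Gamma^*\to\Gamma^*$. Let $b$ be an edge of $\Gamma_n$, and let $a=f^n(b)$, an edge of $\Gamma$. The iterated images of $a$ cover $\Gamma$, so $f_*$ is irreducible. Also $|f_*^j(q(b))|$ is the number of edges of $\Gamma_n$ in the path $f^j(b)$, which is $|f^j(a)|$. Every edge $a$ occurs in this way, so $\|f_*^j\|=\|f^j\|$ and $\lambda(f_*)=\lambda(f)$.

The gluings miss $P$, so $q(P)$ has degree two. The $f_*$-images of the two edges leaving it both begin with the edge $q(c_1^{(n)})=q(d_1^{(n)})$. Homotope $f_*$ by sliding the image of $q(P)$ across that edge. This deletes the first letter of both words. The resulting representative $g$ has $\lambda(g)<\lambda(f_*)$ by Proposition~\ref{prop:PF}(2).

The construction takes polynomial time, because $\Gamma_n$ has at most $m\|f\|^n$ edges and $n$ is bounded in terms of $N$.
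\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tt}]
Starting from $f'$, apply Lemmas~\ref{lem:collapse} and~\ref{lem:fold} alternately. After a use of Lemma~\ref{lem:collapse}, stop with a negative answer if the lemma gives one or if the transition matrix is a permutation matrix. Otherwise the map is expanding. Stop if it is a train track map, which is checked by iterating $Df$ on the turns crossed by the images of edges.

It remains to bound the running time, and here we follow Bell. Put $\Lambda=\|f'\|$. The maps produced by Lemma~\ref{lem:collapse} have irreducible transition matrices of size at most $3N-3$, whose spectral radii are at most $\Lambda$ and strictly decrease. Let $M$ be one of these matrices. For any indices $a,b$ there is $0\le j<3N-3$ with $(M^j)_{ba}\ge1$. A diagonal entry of a nonnegative matrix is at most its spectral radius, so
\[
M_{ab}\le(M^{j+1})_{aa}\le\Lambda^{3N-3}.
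\]
Thus all these maps have size polynomial in $\Lambda$, and each round takes time polynomial in $\Lambda$. There are only polynomially many such matrices and none occurs twice, so the number of rounds is polynomial too.
\end{proof}

\begin{thebibliography}{BFH97}

\bibitem[BF14]{BF} M. Bestvina and M. Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. 256 (2014), 104--155.

\bibitem[BFH97]{BFH} M. Bestvina, M. Feighn and M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997), 215--244.

\bibitem[BH92]{BH} M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.

\bibitem[Br10]{Br} P. Brinkmann, \emph{Detecting automorphic orbits in free groups}, J. Algebra 324 (2010); arXiv:0806.2889.

\bibitem[CMP15]{CMP} M. Clay, J. Mangahas and A. Pettet, \emph{An algorithm to detect full irreducibility by bounding the volume of periodic free factors}, Michigan Math. J. 64 (2015); arXiv:1402.7342.

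\bibitem[Co87]{Co} D. Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra 111 (1987), 453--456.

\bibitem[CL15]{CL} T. Coulbois and M. Lustig, \emph{Long turns, INP's and indices for free group automorphisms}, Illinois J. Math. 59 (2015).

\bibitem[DKL15]{DKL} S. Dowdall, I. Kapovich and C. J. Leininger, \emph{Dynamics on free-by-cyclic groups}, Geom. Topol. 19 (2015), 2801--2899.

\bibitem[FH18]{FH} M. Feighn and M. Handel, \emph{Algorithmic constructions of relative train track maps and CTs}, Groups Geom. Dyn. 12 (2018), 1159--1238.

\bibitem[HJ13]{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem[Ka14]{Ka14} I. Kapovich, \emph{Algorithmic detectability of iwip automorphisms}, Bull. Lond. Math. Soc. 46 (2014); arXiv:1209.3732.

\bibitem[Ka19]{Ka19} I. Kapovich, \emph{Detecting fully irreducible automorphisms: a polynomial time algorithm}, with an appendix by M. C. Bell, Exp. Math. 28 (2019); arXiv:1609.03820.

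\bibitem[LL03]{LL} G. Levitt and M. Lustig, \emph{Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space}, J. Inst. Math. Jussieu 2 (2003), 59--72.

\bibitem[Pf12]{Pf} C. Pfaff, \emph{Constructing and classifying fully irreducible outer automorphisms of free groups}, arXiv:1205.5320.

\bibitem[Se81]{Se} E. Seneta, \emph{Non-negative Matrices and Markov Chains}, 2nd ed., Springer, 1981.

\bibitem[St83]{St} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem[Tu95]{Tu} E. C. Turner, \emph{Finding indivisible Nielsen paths for a train track map}, in Combinatorial and Geometric Group Theory (Edinburgh, 1993), Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
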